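\documentclass{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{tab}[theorem]{\bf Table}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\AGL}{{\operatorname{AGL}}}
\newcommand{\AGaL}{{\mathrm{A}\Gamma\mathrm{L}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\wt}{{\operatorname{wt}}}
\newcommand{\val}{{\operatorname{val}}}
\DeclareMathOperator{\ind}{ind}
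\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[The best exponent in Gluck's conjecture]{Orbits of finite solvable linear groups and the best exponent in Gluck's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group with Fitting subgroup $\bF(G)$ and largest irreducible character degree $b(G)$. We prove that $|G:\bF(G)|\le b(G)^{\log 6/\log 3}$. The exponent $\log 6/\log 3=1.6309\ldots$ is best possible. The result comes from a sharp orbit theorem for completely reducible solvable linear groups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $G$ be a finite solvable group and let $b(G)$ be the largest degree of an irreducible complex character of $G$. The group $G/\bF(G)$ acts faithfully and completely reducibly on $\Irr(\bF(G)/\Phi(G))$, and each orbit size divides a character degree of $G$. This is one of the main reasons for seeking regular orbits, or at least large ones, of solvable linear groups. The basic test of such results is how well they bound $|G:\bF(G)|$ in terms of $b(G)$.

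In~\cite{Gluck85}, Gluck proved that $|G:\bF(G)|\le b(G)^{13/2}$, remarked that his methods could not give best possible bounds, and conjectured that the exponent $2$ would do. The conjecture was confirmed for several classes of groups (for example~\cite{CHMN,DJ,Espuelas,Yang11}). The general exponent was lowered to $3$ by Moret\'o and Wolf~\cite{MoretoWolf} and to about $2.595$ by Yang~\cite{Yang20}. In~\cite{HY}, Holt and Yang completed the work of~\cite{YVV} by classifying the non-metacyclic quasi-primitive solvable linear groups without a regular orbit. Using this classification, Zhang~\cite{Zhang} has recently proved Gluck's conjecture.

This leaves the question of the true exponent. The group $S_4$ has $|S_4:\bF(S_4)|=6$ and $b(S_4)=3$, so the exponent is at least
\[ s=\frac{\log 6}{\log 3}=1.6309\ldots. \]
In this paper we show that no solvable group needs more.

\begin{theorem}\label{thm:A}
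If $G$ is a finite solvable group, then $|G:\bF(G)|\le b(G)^{s}$.
\end{theorem}

Equality holds for every direct power of $S_4$, so no smaller exponent works even with a multiplicative constant. We obtain Theorem~\ref{thm:A} from the following orbit theorem.

\begin{theorem}\label{thm:B}
Let $V$ be a finite faithful completely reducible module, possibly of mixed characteristic, for a finite solvable group $G$. Then there exists $v\in V$ such that
\[ |G:\bC_G(v)|\cdot b(\bC_G(v))\ge |G|^{1/s}. \]
\end{theorem}

Note that the largest orbit can be smaller than $|G|^{1/2}$~\cite{Gluck85}, whereas $1/s>0.613$. So the characters of the stabilizer must be used, and with no loss in the extreme cases.

We write $V$ as a sum of primitive components and color the components, a method which goes back to~\cite{Gluck83,Seress}. The closest earlier work is~\cite{Zhang}, where a submultiplicative invariant of stabilizers (the largest order of a nilpotent subgroup) is combined with a weighted theorem on permutation groups and with~\cite{HY}. Our proof has the same outline and two further ingredients. The first is a submultiplicative invariant built from projective representations. The second deals with a few small components, such as $\FF_2^2$, that have too few large orbits to serve as colors. There we use characters of the vector stabilizer as colors. Such a coloring is defined only modulo an invariant code, and Theorem~\ref{thm:perm} shows that the size of the code pays for this ambiguity. The only computer calculations on which the proof depends are those of~\cite{HY}.

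\section{Notation and Preliminary Results} \label{sec:prelim}

All groups are finite. We write $X_w$ for the stabilizer of $w$ in $X$, and $k(X)$ for the number of conjugacy classes of $X$. If $|W|=p^n$ with $p$ prime, then $\Gamma(W)=\Gamma(p^n)$ is the group of semilinear maps $x\mapsto ax^\sigma$ of $\FF_{p^n}$. We often use $3^s=6$ and $3^{s-1}=2$. For the numerical estimates it is convenient to record
\[ 2^s=3.09712\ldots,\qquad 5^s=13.802\ldots,\qquad 7^s=23.894\ldots. \]

For a group $T$ and a $2$-cocycle $c\in Z^2(T,\mathbb{C}^\times)$, let $b(T,c)$ be the largest degree of an irreducible projective representation of $T$ with cocycle $c$. Define
\[ \beta(X)=\min_{T\le X,\ c}|X:T|\,b(T,c),\qquad \delta(X)=\frac{|X|}{\beta(X)},\qquad \eta(X)=\frac{|X|}{\beta(X)^s},\qquad \varepsilon(X)=\frac{|X|}{b(X)}. \]

\begin{lemma}\label{lem:delta}
Let $Y\le X$ and $M\trianglelefteq X$.
\begin{enumerate}
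\item[(a)] $\delta(Y)\le\delta(X)\le|X:Y|\,\delta(Y)$ and $\delta(X)\le\delta(M)\delta(X/M)$.
\item[(b)] $\beta(X)^2\ge|X|/k(X)$. In particular $\beta(X)\ge2$ if $X$ is nonabelian.
\item[(c)] $\varepsilon(Y)\le\varepsilon(X)\le|M|\,\varepsilon(X/M)$. If $M$ is abelian and $I$ is the inertia group of some $\lambda\in\Irr(M)$, then $\varepsilon(X)\le|M|\,\delta(I/M)$.
\item[(d)] $\delta(X)\le p$ if $X\le\AGL(1,p)$ with $p$ prime. Also $\beta\ge3$ for $S_4$, $\SL(2,3)$, $\AGL(1,8)$ and the Frobenius group $3^2{:}4$; $\beta\ge4$ for $S_3\times S_3$ and $\GL(2,3)$; and $\beta\ge5$ for $\AGaL(1,8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\delta(X)$ is the maximum of $|T|/b(T,c)$, it is monotone. The second inequality follows from $|Y:Y\cap T|\,b(Y\cap T,c)\le|X:T|\,b(T,c)$. For the third, let $I$ be the inertia group in $T$ of an irreducible $c$-representation of $T\cap M$ of largest degree. Clifford theory (see~\cite[Chapter 11]{Isaacs}) gives a cocycle $c'$ with $b(T,c)\ge|T:I|\,b(T\cap M,c)\,b(I/(T\cap M),c')$, and $I/(T\cap M)$ embeds in $X/M$.

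(b) We have $|T|\le k(T)\,b(T,c)^2$ and $k(T)\le|X:T|\,k(X)$.

(c) Use $b(X/M)\le b(X)\le|X:Y|\,b(Y)$ and the Clifford argument in (a).

(d) The subgroups of $\AGL(1,p)$ have trivial Schur multiplier, which gives the first claim. The groups $\SL(2,3)$ and $\GL(2,3)$ have trivial multiplier and characters of degree $3$ and $4$ respectively, and their subgroups of index at most $3$ are nonabelian. The other values follow from (a) and (b).
\end{proof}

If $N$ acts on a module $W$, we define the \emph{weight} of $w\in W$ to be
\[ \wt_N(w)=\frac{|N|^{s-1}}{\delta(N_w)^s}=\frac{|w^N|^{s-1}}{\eta(N_w)}=\frac{(|w^N|\,\beta(N_w))^s}{|N|}. \]
By Lemma~\ref{lem:delta}(a),
\begin{equation}\label{eq:normal}
\wt_N(w)\ge\wt_M(w)/\eta(N/M)\qquad\text{for }M\trianglelefteq N.
\end{equation}
Suppose that $K$ acts faithfully on a direct sum of submodules $W_1\oplus\dots\oplus W_n$. The $i$-th \emph{layer} $K_i$ of $K$ is the group induced on $W_i$ by $\bC_K(W_1\oplus\dots\oplus W_{i-1})$. Then $|K|=\prod|K_i|$, and the $i$-th layer of $K_v$ lies in $(K_i)_{v_i}$. Hence
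\begin{equation}\label{eq:layers}
\wt_K(v)\ge\prod_i\wt_{K_i}(v_i).
\end{equation}
Layers of a permutation group on a union of invariant sets are defined in the same way.

A pair of nonnegative real numbers, with larger entry $x$ and smaller entry $y$, is \emph{good} if
\[ xy\ge1,\qquad\text{or}\qquad x\ge1.2\ \text{ and }\ x+y\ge2. \]
A good pair has $x\ge1$ and $x+y\ge2$, and it stays good when its entries are increased. Every pair with $x\ge2$ or $x+y\ge2.04$ is good. In particular $(\ell^{-1},\ell^{s-1})$ is good for every positive integer $\ell$.

\begin{lemma}\label{lem:regular}
Suppose that $K$ has a regular orbit on a direct sum of nonzero submodules $W_1\oplus\dots\oplus W_n$. Then there are good pairs $(c_i(0),c_i(1))$ with the following property. For each $f\in\FF_2^n$ there is a vector $v$, with $v_i\ne0$ exactly when $f_i=1$, such that $|K|^{s-1}/|K_v|^s\ge\prod_ic_i(f_i)$.
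\end{lemma}

\begin{proof}
Take $u$ with $K_u=1$ and all $u_i\neq0$. Let $\ell_i$ be the size of the orbit of $u_i$ under the stabilizer of $u_1,\dots,u_{i-1}$, so that $|K|=\prod\ell_i$. Replacing $u_i$ by $0$ whenever $f_i=0$ gives a vector $v$ with $|v^K|\ge\prod_{f_i=1}\ell_i$. So we can use the pairs $(\ell_i^{-1},\ell_i^{s-1})$.
\end{proof}

The next lemma is a version of a well-known criterion for regular orbits (compare~\cite{Turull}).

\begin{lemma}\label{lem:semilinear}
Let $N\le\Gamma(W)$, let $y$ be the least order of a vector stabilizer in $N$, and write $|W|=q^y$. Then $N$ contains the group of multiplications of order $(q^y-1)/(q-1)$.
\end{lemma}

\begin{proof}
Let $M$ be the group of multiplications in $N$. The cyclic group $N/M$ acts by affine maps on the cyclic group $W^\times/M$, and $N_w$ is isomorphic to the stabilizer of $wM$. A cyclic group of affine maps of a finite cyclic group has a regular orbit. Indeed, it suffices to consider $\mathbb{Z}/r^j$ with $r$ prime. The subgroups of prime order different from $r$, which occur only for odd $r$, all have the same unique fixed point, and the subgroup of order $r$ fixes at most $r^{j-1}$ points. So $y$ is the order of the kernel of the action of $N/M$, and hence $x^{q-1}\in M$ for all $x\in W^\times$.
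\end{proof}

Now let $H$ be a solvable group acting faithfully, irreducibly and quasi-primitively on a vector space $W$ over $\FF_p$. By~\cite[Theorem 2.1]{YVV} and~\cite[Section 3]{HY}, the abelian normal subgroups of $H$ are cyclic, and $H$ has normal subgroups $U\le F\le A$ with the following properties. The group $U$ is cyclic and spans a field of order $q=p^a$. The group $A=\bC_H(U)$ acts $\FF_q$-linearly, $H$ acts semilinearly, and $H/A$ is cyclic of order dividing $a$. Also $\bC_H(F)\le F$, and $F=UE$ is a central product, where $E$ is a direct product of extraspecial groups. The group $\bar E=F/U$ has order $e^2$ and is a completely reducible $H$-module, on which $A/F$ acts faithfully and symplectically. Finally $\dim_{\FF_q}W=e\mu$ for an integer $\mu$. We need the following part of the classification.

\begin{theorem}[{Holt and Yang~\cite[Section 4]{HY}}]\label{thm:HY}
Suppose that $H$ has no regular orbit on $W$ and is not conjugate to a subgroup of $\Gamma(W)$. Then $e$, $q$ and $|H|$ are as in Table~\ref{tab:HY}. Moreover $\mu=1$, except that $\mu=2$ is possible when $(e,q)=(4,3)$.
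\end{theorem}

\begin{tab}{Parameters that remain to be considered}\label{tab:HY}
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$e$ & $q$ & bound on $|H|$ used below\\
\hline
2 & 3, 5, 7, 9, 11, 13, 17, 19, 25, 27, 49, 81 & \\
3 & 4, 7, 13, 16, 19, 25 & \\
4 & 3, 5, 7, 9, 11, 13, 17, 25 & \\
8 & 3, 5 & 331776\\
9 & 4 & 559872\\
16 & 3 & 15925248\\
\hline
\end{tabular}
\end{center}
\end{tab}

In these cases $E$ is an extraspecial $r$-group with $r\in\{2,3\}$, and it has exponent $3$ if $r=3$.

\section{Permutation groups} \label{sec:perm}

A vector $f\in\FF_2^\Omega$ is \emph{even} or \emph{odd} according to its coordinate sum. We also regard $f$ as a subset of $\Omega$.

\begin{theorem}\label{thm:perm}
Let $S$ be a solvable permutation group on a nonempty set $\Omega$, let $\cE$ be an $S$-invariant subspace of $\FF_2^\Omega$, and let $(c_\omega(0),c_\omega(1))$ be a good pair for each $\omega\in\Omega$. For $f\in\FF_2^\Omega$ put
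\[ \phi(f)=\frac{|\cE|\,|S|^{s-1}}{\delta(S_{f+\cE})^s},\qquad \val(f)=\phi(f)\prod_{\omega}c_\omega(f_\omega). \]
Then $\val(f)\ge1$ for some $f$. If $\cE$ consists of even vectors, then the maxima of $\val$ on the even vectors and on the odd vectors form a good pair.
\end{theorem}

\begin{proof}
Since $f^g-f$ is always even, passing to the even part of $\cE$ does not change $S_{f+\cE}$. So it suffices to prove the second assertion, and we assume that $\cE$ is even. The assertion is clear if $\phi\ge1$ everywhere: choose the larger entry at every point but one. In particular it holds if $|\cE|\ge\eta(S)$, and so if $S=1$.

\step{Step 1. Reduction to primitive groups.}
We use induction on $|\Omega|$. If $S$ is intransitive, split $\Omega$ into two invariant parts. If $S$ is imprimitive, take a system of maximal blocks. Call the parts $\Omega_1,\dots,\Omega_m$, let $K$ be the kernel of the action on them, and let $K_i$ be the layers of $K$. Let $\bar f\in\FF_2^m$ record the parities of the restrictions $f_i$ of $f$ to the parts. Let $\cE^0$ and $\bar\cE$ be the kernel and the image of the map $f\mapsto\bar f$ on $\cE$. Let $\cE_i$ consist of the restrictions to $\Omega_i$ of those vectors of $\cE^0$ that vanish on $\Omega_1\cup\dots\cup\Omega_{i-1}$. Then $\cE_i$ is even and $K_i$-invariant, $\bar\cE$ is even and $S/K$-invariant, and $|\cE|=|\bar\cE|\prod|\cE_i|$.

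The key point is that for $g\in K$ the vector $f^g-f$ is even on every part. Thus it lies in $\cE$ only if it lies in $\cE^0$. So the $i$-th layer of $K_{f+\cE}$ stabilizes $f_i+\cE_i$. Also the image of $S_{f+\cE}$ in $S/K$ stabilizes $\bar f+\bar\cE$. By Lemma~\ref{lem:delta}(a),
\[ \val(f)\ge\frac{|\bar\cE|\,|S/K|^{s-1}}{\delta((S/K)_{\bar f+\bar\cE})^s}\prod_i\val_i(f_i), \]
where $\val_i$ is formed with $K_i$ and $\cE_i$. By induction the even and odd maxima of each $\val_i$ form a good pair. So the theorem for $S$ follows from the theorem for $S/K$, which is trivial or primitive.

From now on $S$ is primitive of degree $m=p^d$, with translation subgroup $T$ and point stabilizer $S_0$. If $m=p$ and $\cE\ne0$, then $|\cE|\ge p\ge\eta(S)$. So we may assume that $\cE=0$ when $m$ is prime. Let $x_i\ge y_i$ be the entries at the point $i$, numbered so that $x_1\ge\dots\ge x_m$.

Suppose that $S=S_3$ and $x_3y_3\ge1$. Choose $f_1$ to give the larger entry, and take $f_3\ne f_1$. Then $\phi(f)=1$ for both choices of $f_2$, and the two values are at least $x_2$ and $y_2$. So for $S=S_3$ we may assume that $x_3\ge1.2$. In all cases we now decrease the entries so that $1\le x_i\le2$ and $y_i=2-x_i$. We make no further use of goodness of these pairs.

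\step{Step 2. Degree at most $4$.}
Put $x=x_m$. Let $f^{(j)}$ select the smaller entry at the last $j$ points and the larger entry elsewhere, and let $P_j$ be the product of the selected entries. The vectors $f^{(0)}$ and $f^{(1)}$ have opposite parity and are not both constant, and $P_0\ge P_1$.

For $m\le3$ the function $\phi$ takes a value $\phi_0$ on constant vectors and a larger value $\phi_1$ on the others. So the two maxima have sum at least
\[ \phi_0P_0+\phi_1P_1\ge h(x):=x^{m-1}(\phi_0x+\phi_1(2-x)). \]
For $C_2$ we have $(\phi_0,\phi_1)=(1/2,2^{s-1})$. Then $h\ge2.04$ on $[1,1.6]$, while for $x\ge1.6$ we have $h\ge2$ and $\phi_0P_0\ge1.28$. For $C_3$ we have $(\phi_0,\phi_1)=(1/3,2)$ and $h\ge7/3$. For $S_3$ we have $(\phi_0,\phi_1)=(2^s/6,1)$ and $h\ge2.04$ on $[1.2,2]$.

Let $m=4$. As $\eta(S)\le4$, we may assume that $\cE$ consists of constant vectors. On constant vectors, odd vectors and $2$-sets, $\phi$ is at least $\phi_0$, $\phi_1$ and $\phi_2$ respectively, where
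\[ (\phi_0,\phi_1,\phi_2)=\begin{cases}(0.25,\ 0.799,\ 1.548)&\text{if }S=A_4\text{ and }\cE=0,\\ (0.25,\ 1.237,\ 0.774)&\text{otherwise.}\end{cases} \]
The odd maximum is at least $\phi_1P_1$, and the sum of the maxima is at least $\phi_1P_1+\max(\phi_0P_0,\phi_2P_2)$. This is clear if $f^{(0)}$ is even. If $f^{(0)}$ is odd, use $\phi_1>\phi_0$ and the fact that changing one of the last two coordinates gives a $2$-set. If $x\ge1.4$, the sum is at least $x^3(0.25x+0.79(2-x))>2.2$. Suppose that $x\le1.4$. Then $x^2(2-x)\ge1$, and $z^2(\phi_1z+\phi_2(2-z))$ increases on $[1,2]$, so
\[ \phi_1P_1+\phi_2P_2=x_1x_2y_4(\phi_1x_3+\phi_2y_3)\ge\phi_1x+\phi_2(2-x). \]
In the first case this exceeds $2.04$. In the second it exceeds $2$, and $\phi_1P_1\ge1.237$.

\step{Step 3. Averaging.}
Let $m\ge5$. The products $\prod_ic_i(f_i)$ add up to $2^m$. On each parity class, the maximum of $\val$ is at least the sum of these products divided by the sum of $1/\phi(f)$. So the two maxima add up to more than $2.04$ provided that
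\begin{equation}\label{eq:mean}
\text{the mean of $1/\phi$ on each parity class is at most $0.98$.}
\end{equation}
If $m$ is odd, complementation shows that both means equal the mean over all $f$. We now verify~\eqref{eq:mean} whenever $|\cE|<\eta(S)$.

\step{Step 4. Prime degrees and degrees $8$ and $9$.}
For $m=5$ and $|S|=5,10,20$, the mean of $\delta(S_f)^s$ is at most $1.81$, $3.77$, $5.80$, while $|S|^{s-1}$ exceeds $2.76$, $4.27$, $6.61$. For a prime $m=p\ge7$, the stabilizer of a nonconstant vector fixes a point, so the mean of $\delta(S_f)^s$ is at most
\[ 1+\frac{p^s-1}{2^{p-1}}+p\sum_{1<t\mid\,|S_0|}\frac{t^s-1}{2^{(p-1)(1-1/t)}}. \]
For $p=7$ and $|S_0|=1,2,3,6$ this is at most $1.4$, $3.2$, $3.6$, $9.3$, while $|S|^{s-1}$ exceeds $3.4$, $5.2$, $6.8$, $10.5$. For $p=11,13$ it is less than $3.3$. For $p\ge17$ it is less than $3.5$, because $\sum_{t\mid p-1}t^s<2.3(p-1)^s$. Since $11^{s-1}>4.5$, \eqref{eq:mean} holds.

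Let $m=8$, so that $|S|$ is $56$ or $168$, and $\eta(S)<16$. If $\cE$ contains a nonconstant vector, then it has a trivial submodule and a $3$-dimensional composition factor, so $|\cE|\ge16$. Hence we may assume that $\cE$ consists of constant vectors. The stabilizer of a subset has index $8$ for the sizes $1$ and $7$, index $28$ for the sizes $2$ and $6$, index $14$ for the affine planes, and index $56$ for all other nonempty proper subsets. Lemma~\ref{lem:delta} gives the following upper bounds for sums of $\delta(S_f)^s$.
\begin{center}
\begin{tabular}{|c|c|c|c|c||c|}
\hline
$|S|$ & sizes $0,8$ & sizes $2,6$ & size $4$ & odd sizes & $0.98\cdot128\,|S|^{s-1}$\\
\hline
56 & 237 & 174 & 191 & 495 & $>1580$\\
168 & 618 & 1041 & 597 & 1055 & $>3170$\\
\hline
\end{tabular}
\end{center}
This proves~\eqref{eq:mean} for $\cE=0$. If $|\cE|=2$, then $1/\phi$ is multiplied by at most $2^{s-1}$ on $4$-sets and is halved elsewhere, so~\eqref{eq:mean} still holds.

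Let $m=9$. If $\cE\ne0$, then $S$ is faithful on $\cE$, so $|\cE|\ge16$, and $|\cE|=256$ if $S$ is $2$-transitive. The other groups are $3^2{:}4$ and $S_3\wr S_2$. In all cases $|\cE|\ge\eta(S)$. So let $\cE=0$. The orbits of $\AGL(2,3)$ on the $256$ subsets of size at most $4$ are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
size of subset & 0 & 1 & 2 & 3 & 3 & 4 & 4\\
length of orbit & 1 & 9 & 36 & 12 & 72 & 54 & 72\\
stabilizer & $\AGL(2,3)$ & $\GL(2,3)$ & $D_{12}$ & $S_3\times S_3$ & $S_3$ & $D_8$ & $S_3$\\
\hline
bound on $\delta(S_f)$ & 108 & 12 & 6 & 9 & 3 & 4 & 3\\
bound if $|S|\le72$ & 36 & 8 & 4 & 9 & 2 & 4 & 2\\
\hline
\end{tabular}
\end{center}
The last two rows give means less than $19.9$ and $9.2$ for $\delta(S_f)^s$. Since $|S|$ is $36$, $72$ or at least $144$, and $36^{s-1}>9.59$ and $144^{s-1}>22.9$, we obtain~\eqref{eq:mean}.

\step{Step 5. Composite degrees $m\ge16$.}
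Let $\ind g$ be $m$ minus the number of cycles of $g$, and put
\[ \Sigma=\sum_{1\ne g\in S}2^{-\ind g},\qquad \rho=\max_{Y\le S}\frac{\delta(Y)^s}{|Y|\,|S|^{s-1}}=\max_{Y\le S}|S:Y|^{1-s}\beta(Y)^{-s}. \]
The map $f\mapsto f^g-f$ has rank $\ind g$, so $g$ fixes $f+\cE$ for a proportion at most $|\cE|2^{-\ind g}$ of all $f$. As $1/\phi(f)\le\rho|S_{f+\cE}|/|\cE|$, the means in~\eqref{eq:mean} are at most $\rho(1+\Sigma)$ if $m$ is odd and $\rho(1+2\Sigma)$ if $m$ is even.

A subgroup not containing $T$ is core-free and so has index at least $6$, and $T$ is self-centralizing. Hence $\rho\le\max(2^{-s},|S_0|^{1-s})\le1/2$. A nonidentity element fixes at most $m/p$ points. So $\ind g\ge\frac12(m-m/p)$, and $\ind g\ge\frac23(m-m/p)$ if $g^2\ne1$. Also $|S|<m^{13/4}$ by the P\'alfy--Wolf theorem~\cite[Theorem 3.5]{MW}. This gives $\Sigma<0.15$ for $m=49$ and for $m\ge81$. If $m=32$, then $S\le\AGaL(1,32)$ and $\Sigma\le4960/2^{15}<0.16$. For $m=25,27,64$ we count separately the involutions that fix a hyperplane pointwise, and obtain respectively
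\[ \Sigma\le\frac{150}{2^{10}}+\frac{2400}{2^{12}}<0.74,\qquad \Sigma\le\frac{351}{2^{9}}+\frac{2106}{2^{12}}<1.21,\qquad \Sigma\le\frac{3906}{2^{16}}+\frac{64^{13/4}}{2^{22}}<0.24. \]
Since $\rho\le2^{-s}$ when $m=27$, \eqref{eq:mean} holds in all these cases.

Finally let $m=16$. The group $\AGaL(1,16)$ has $20$, $15$ and $272$ elements with $\ind g=6$, $8$ and $10$, and its other $652$ nonidentity elements have $\ind g\ge12$. So for $S\le\AGaL(1,16)$ we have $\Sigma<0.8$ and $\rho\le5^{1-s}<0.363$, which suffices. Otherwise $S\le S_4\wr S_2$ in product action, and $|S|\ge288$. The group $S_4\wr S_2$ has $192$ orbits on binary $4\times4$ matrices~\cite{OEIS}, so $1+\Sigma\le1152\cdot192/2^{16}=3.375$. Its abelian subgroups have order at most $16$. Let $Y\le S$, and consider the two layers of $Y\cap(S_4\times S_4)$. If $|Y|>96$, then one is $S_4$ or both are nonabelian, so $\beta(Y)\ge3$. If $|Y|>288$, then both statements hold, so $\beta(Y)\ge6$. It follows that $|Y|^{s-1}\beta(Y)^{-s}<6$ for all $Y$, and $\rho(1+2\Sigma)\le6\cdot5.75/288^{s-1}<0.97$.
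\end{proof}

\section{Primitive linear groups} \label{sec:primitive}

Let $H$ be a solvable group acting faithfully, irreducibly and quasi-primitively on $W$. For a surjective function $\pi\colon W\to\FF_2$ and $N\le H$, the \emph{pair of $N$} consists of the maxima of $\wt_N$ on the two fibers of $\pi$. We call $H$ \emph{ordinary} if there is an $H$-invariant $\pi$ for which every subnormal subgroup of $H$ has a good pair.

\begin{proposition}\label{prop:primitive}
Either $H$ is ordinary, or $H$ has no regular orbit and appears in Table~\ref{tab:types}.
\end{proposition}

\begin{tab}{The exceptional groups}\label{tab:types}
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Type & $H$ & smallest vector stabilizer\\
\hline
1 & $\SL(2,3)$ or $\GL(2,3)$ on $\FF_3^2$ & $C_3$ or $S_3$\\
2 & $\Gamma(16)$, or the normalizer $(C_4\circ Q_8).S_3$ of $Q_8$ in $\GL(2,5)$ & $C_4$\\
3 & $H\le\Gamma(W)$, $|W|\in\{4,9,16,25\}$, $H\ne\Gamma(16)$ & $C_2$\\
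4 & $H\le\Gamma(W)$, $|W|\in\{8,27,32\}$ & $C_3$ or $C_5$\\
\hline
\end{tabular}
\end{center}
\end{tab}

\begin{proof}
Throughout, $N$ is a subnormal subgroup of $H$. Call $N$ \emph{easy} if its pair is good for every $\pi$. If all $N$ are easy, then $H$ is ordinary, with $\pi$ the indicator function of the nonzero vectors. Every vector has weight at least $1/\eta(N)$. So $N$ is easy if it has a regular orbit (for example if it is abelian), or a vector of weight at least $2$. It is also easy if
\begin{equation}\label{eq:easy}
|N|\ge16\ \text{ and }\ |N_w|=2\ \text{ for some }w.
\end{equation}
Indeed, the weight of $w$ is at least $2$ if $|N|\ge18$, and a nonabelian $N$ of order $16$ has a pair with entries at least $1.856$ and $0.193$. We may assume that $H$ has no regular orbit.

\step{Semilinear groups.}
Let $H\le\Gamma(W)$ and use the notation of Lemma~\ref{lem:semilinear}, with $y>1$. Then $N$ has a vector of weight $\ell^{s-1}/y$, where $\ell$ is a multiple of $(q^y-1)/(q-1)$. This weight is at least $2$ unless $y=2$ and $q\le7$, or $y=3$ and $q\le3$, or $y\in\{4,5\}$ and $q=2$. The case $|W|=49$ is covered by~\eqref{eq:easy}, and the others are in Table~\ref{tab:types}.

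\step{Conventions for the other groups.}
Now Theorem~\ref{thm:HY} applies. Put $N_0=N\cap F$, and let bars denote images in $H/F$ for subgroups other than $E$. Suppose that $N\le A$ and $\bar N\ne1$. Since $\bar E$ is completely reducible for $N$, we have $\bO_r(\bar N)=1$, and $[\bar E,N]=[\bar E,N,N]$ is nondegenerate, of order $r^{2k}$ say. By subnormality $N$ contains an iterated commutator $[F,N,\dots,N]$, so
\begin{equation}\label{eq:N0}
|N_0|\ge r^{2k+1}.
\end{equation}
If $\mu=1$, then $P=H/U$ acts faithfully on the projective space of $W$ over $\FF_q$, and $H_w$ embeds in the stabilizer of the point $\langle w\rangle$. A point, or a vector spanning it, is \emph{free} if the point is fixed by no nonidentity element of $\bar E$. For a free vector $w$ we have $F_w=1$, and~\eqref{eq:normal} gives
\begin{equation}\label{eq:free}
\wt_N(w)\ge|N_0|^{s-1}/\eta(\bar N).
\end{equation}
A nonidentity element of $F$, or an element of $H\setminus A$, fixes at most $|W|^{1/2}$ vectors. Hence
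\begin{equation}\label{eq:small}
N\text{ has a regular orbit if }N\cap A\le F\text{ and }|N|\le|W|^{1/2}+1.
\end{equation}

Call a nonempty $H$-invariant set of free vectors \emph{strong} if, for every $N\le A$ with $\bar N\ne1$, it contains a vector of weight at least $2$. By~\eqref{eq:free} the same is then true for every $N\le A$ with $|N|\ge3$. If $a=1$ and there is a strong set, then $H$ is ordinary. If $a=2$ and there are two disjoint strong sets, then $H$ is also ordinary. To see this, let $\pi$ be the indicator function of one of the sets. If $|N\cap A|\le2$, then $N$ is abelian. Otherwise both entries of the pair of $N$ are at least $1$, by~\eqref{eq:normal} with $M=N\cap A$.

We need two more facts when $r=2$. First, $E$ has no $H$-invariant subgroup $D\cong D_8$. For $H$ would induce a completely reducible $2$-group on $D/\bZ(D)$, and so would normalize a four-group. Second, let $g\in A\setminus F$ have odd prime order $t$, with $|[\bar E,g]|=4^j$, and let $\mu=1$. By the Hall--Higman--Shult theorem (\cite[Section 2.5]{HH} and~\cite[V.17.13]{Huppert}),
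\begin{equation}\label{eq:HH}
\text{each eigenspace of $g$ has dimension at most }(e/2^j)\lceil2^j/t\rceil.
\end{equation}

\step{Case $e=2$.}
We may take $E=Q_8$, and then $P\le S_4\times C_a$. If $N\le A$ and $\bar N\ne1$, then $N\ge Q_8$ and $|N|\ge24$. For $q=3$ we get type 1.

Let $q=5$ and suppose that $H$ is not of type 2. Then $H\le C_4\circ\SL(2,3)$, in which nonzero vectors have stabilizers of order $2$. By~\eqref{eq:easy} we need only consider $N<C_4\circ Q_8$. Such an $N$ misses one of the six reflections, so it has a regular orbit.

Let $q\ge7$ and $p\ge5$, so that $a\le2$. There are free points, and their stabilizers in $S_4$ are cyclic of order at most $3$. Let $w$ be free, $N\le A$ and $\bar N\neq1$. If $|N_w|\le2$, then $\wt_N(w)\ge2$. If $N$ contains a scalar of order $3$, the same holds by~\eqref{eq:free}. In the remaining case $N_w=\langle g\rangle$ has order $3$, and an eigenvector for the other eigenvalue of $g$ has trivial stabilizer in $N$. So the free points with a given stabilizer order in $S_4$ yield a strong set. For $q=25,49$ at least two such orders occur.

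Let $q=27$ or $81$. Then $S_4$ has a regular orbit on points, so the least order $y$ of a stabilizer in $N$ is at most $a$. A nonidentity element fixes at most $q$ vectors, so $|N|>(y-1)(q+1)$. If $y>1$, this gives a vector of weight $(|N|/y)^{s-1}/y\ge2$.

Let $q=9$. There are $4$ free points and $6$ others, and we let $\pi$ be the indicator function of the free vectors. If $N\cap A\le F$, then $N$ is a $2$-group and is easy by~\eqref{eq:easy} and~\eqref{eq:small}. Otherwise $|N|\in\{24,48,96,192,384\}$. A nonzero vector that is not free has an orbit of size at least $24$, so it has weight at least $24^s/|N|$. A free vector has its stabilizer in $S_3\times C_2$, so it has weight at least $|N|^{s-1}/6^s$. The sum of these bounds exceeds $2.4$ in each case.

\step{Case $e=3$.}
Exactly $12$ points are not free. If $N\le A$ and $\bar N\ne1$, then $\bar N$ is $C_2$, $C_4$, $Q_8$ or $\SL(2,3)$, so $\eta(\bar N)\le4$. As $27^{s-1}=8$, every orbit of free vectors is strong. This settles $q=7,13,19$. It also settles $q=25$, where there are $639$ free points and $|P|\le432$.

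Let $q=16$. The number $261$ of free points does not divide $|P|$, so $P$ has at least two orbits on them. Thus it suffices to find a vector of weight at least $1$ on each free point, and we may assume that $M=N\cap A$ has order at least $3$. We have $\wt_N(w)\ge\wt_M(w)/|N_w:M_w|$. So we are done unless $|N_w:M_w|=4$ for all $w$ on the point. In that case the group induced on this $1$-space is $\Gamma(16)$, by Lemma~\ref{lem:semilinear}. Then $15$ divides $|M|$, and $M$ contains the scalars of order $5$. Now~\eqref{eq:free} gives $\wt_M(w)\ge2\cdot5^{s-1}>4$, as required.

Let $q=4$. There are $27$ free vectors and $36$ other nonzero vectors, and we let $\pi$ be the indicator function of the former. If $N\cap A\le F$, then $N$ is easy by~\eqref{eq:easy} and~\eqref{eq:small}. Otherwise $N\ge E$, and $\bar N$ is a completely reducible subgroup of $\GL(2,3)$. By~\eqref{eq:free} the free vectors have weight at least $2$ unless $\bar N$ is $C_8$, $SD_{16}$ or $\GL(2,3)$, when the weight is at least $1$, $1.54$ or $1.59$. These three groups contain $C_8$, so $N$ is transitive on the $36$ vectors with stabilizers containing $S_3$. Their weight is therefore at least $72^s/|N|$, which exceeds $4.9$, $2.4$ or $0.82$. The pairs are good.

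\step{Case $e=4$, $q\ge5$.}
Here $\bar A\le\Sp(4,2)\cong S_6$ and $\bO_2(\bar A)=1$. So either $C_5\trianglelefteq\bar A\le5{:}4$, or $\bar A\le S_3\wr S_2$. Call an element of $\bar A$ \emph{special} if it has order $5$, or has order $3$ and a $2$-dimensional commutator space on $\bar E$. Let $\cX$ be the set of free points not fixed by any element of $A$ with special image.

Let $\langle w\rangle\in\cX$, $N\le A$ and $\bar N\ne1$. If $k=1$, then $|N_w|\le2$ and $|N|\ge24$. If $k=2$, then $|w^N|\ge32$, and $N_w$ embeds in $D_8$ or $D_{12}$. So $\eta(N_w)\le4$ unless $N_w\cong C_6$, and in that case $|w^N|\ge64$ because $\bO_2(\bar N)=1$. In all cases $\wt_N(w)\ge2$. So each $P$-orbit in $\cX$ yields a strong set.

The points that are not free lie on at most $30$ lines. If $q\equiv1\pmod4$, there are $30$ lines and $60$ triple points, so exactly $30q-90$ points are not free. By~\eqref{eq:HH}, elements of order $5$ exclude at most $16\cdot4$ free points. The special elements of order $3$ come from the factors of a decomposition $W=\FF_q^2\otimes\FF_q^2$, and they exclude only pure tensors, which form $(q+1)^2$ points. So $|\cX|\ge32$ for $q=5$, and $|\cX|\ge(q+1)(q^2-q-30)>0$ for $q\ge7$. This settles the prime values of $q$. It also settles $q=25$, where $|\cX|>2304\ge|P|$.

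For $q=9$ there are $640$ free points. If $5$ divides $|\bar A|$, then $|\cX|\ge576$ and $|P|$ divides $640$. As $H$ has no regular orbit, $P$ is intransitive on $\cX$. Otherwise $|P|$ divides $2304$. The $16$ free pure tensors are excluded if there is a special element, so $|\cX|$ is $624$ or $640$. Again $P$ is intransitive on $\cX$.

\step{Case $e=4$, $q=3$.}
Write $W=W_0\otimes\FF_3^\mu$, where $W_0$ is irreducible for $E=F$. Then $P=H/U$ acts faithfully on the $40$ points of $W_0$, and the stabilizer of a vector $u\otimes u'\neq0$ embeds in $P_{\langle u\rangle}$. We use only such vectors and call them free if $\langle u\rangle$ is free, so the following covers both values of $\mu$.

Suppose that $E$ has minus type. Then $\bar H\le S_5$, and since $E$ has no invariant $D_8$ we have $C_5\trianglelefteq\bar H\le5{:}4$. A subgroup $N\le E$ has nonzero vector stabilizers of order at most $2$, so it is easy by~\eqref{eq:easy} and~\eqref{eq:small}. Every other $N$ contains $E.C_5$ and is transitive on the $40$ points, so it has a vector of weight at least $80^s/|N|$. This exceeds $2$ unless $|N|=640$. Then it exceeds $1.98$, and $\beta(N)\ge8$ gives $1/\eta(N)>0.04$. So $N$ is easy.

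Suppose that $E$ has plus type. Then $W_0=\FF_3^2\otimes\FF_3^2$ and $P\le S_4\wr S_2$. The $16$ points of rank one are free, and the $24$ points of rank two have stabilizer $S_4\times C_2$ in $S_4\wr S_2$. Let $\pi$ be the indicator function of the free vectors $u\otimes u'$, and let $\bar N\ne1$. If $9\nmid|\bar N|$, then $\bar N$ is $C_3$ or $S_3$, and~\eqref{eq:free} gives weight at least $2$ unless $k=1$ and $|N|\le48$. In that case $N$ induces $A_4$ on one tensor factor, and a vector of rank two has weight at least $24^s/48>2$. Now let $|\bar N|=9$, $18$, $36$ or $72$. By~\eqref{eq:free} the free vectors have weight at least $0.98$, $1.53$, $1.48$ or $1.18$. For rank two we have $\delta(N_w)\le\delta(S_4\times C_2)\le16$, and $\delta(N_w)\le\delta(A_4)\le6$ if $|\bar N|=9$. This gives weight at least $1.91$, $0.59$, $0.92$ or $1.43$. The pairs are good.

\step{Case $e=9$.}
Here $q=4$ and $F=E$. Let $\cX$ be the set of free vectors not fixed by any involution of $A$ that inverts $\bar E$. There are $120$ noncentral subgroups of order $3$ in $E$, each fixing $4^3$ vectors, and at most $81$ such involutions, each fixing $4^5$ vectors. So $|\cX|>170000$.

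Let $w\in\cX$, $N\le A$ and $\bar N\ne1$. We claim that $\wt_N(w)\ge2$. If $k=1$, this follows as for $e=3$. Let $k=2$, and let $Y\cong N_w$ be the image of $N_w$ in $\bar N\le\Sp(4,3)$. Then $\wt_N(w)=32\,|\bar N:Y|^{s-1}/\eta(Y)$. Every four-group in $\Sp(4,3)$ contains $-1$, and $-1\notin Y$. So a nontrivial Sylow $2$-subgroup of $Y$ has a unique involution. It acts faithfully on the commutator plane of that involution, and hence embeds in $Q_8$. Next, $\Sp(4,3)$ has no element of order $15$, so a Sylow $3$-subgroup of $\bar N$ acts faithfully on $\bO_2(\bar N)$. The latter lies in $Q_8\wr C_2$ and so has at most five generators. It follows that the odd part of $|\bar N|$ is $1$, $3$, $5$ or $9$. No noncentral involution commutes with an element of order $5$. Thus $\eta(Y)\le16$, and the claim holds, unless $|Y|=18$, $36$ or $72$. In these cases $16$ divides $|\bar N|$, so $|\bar N:Y|\ge8$, $4$ or $2$, while $\eta(Y)\le18$, $36$ or $72/2^s$. The claim follows.

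If $\cX$ is not a single $H$-orbit, we have two disjoint strong sets. Otherwise $|H_w|\le3$ for $w\in\cX$, by Table~\ref{tab:HY}. Then $N$ is easy by~\eqref{eq:easy} and~\eqref{eq:small} if $N\cap A\le F$, and $\wt_N(w)\ge27^{s-1}/3>2$ if not.

\step{Case $e=8$ or $16$.}
Here $H=A$ and $|\bar H|\le31104$, and $\bF(\bar H)$ has odd order. Let $\bar N\neq1$, and put $n=|\bF(\bar N)|$ and $Q=\bar N/\bF(\bar N)$. If $F_w=1$ and the image of $N_w$ meets $\bF(\bar N)$ trivially, then
\begin{equation}\label{eq:F2}
\wt_N(w)\ge(2^{2k+1}n)^{s-1}/\eta(Q)\ge2.
\end{equation}
The first inequality is~\eqref{eq:normal} with~\eqref{eq:N0}. The second is clear for $k=1$, where $|Q|\le2$, and for $k=2$, where $Q$ embeds in $D_8$. Let $k\ge3$. The group $Q$ acts faithfully and completely reducibly on a module of order dividing $n$, so $|Q|\le n$ if $Q$ is abelian. In general $|Q|\le16n/3$. For $n\ge77$ this follows from $|\bar N|\le31104$. For $n\le75$ it follows from the bounds $48$, $96$ and $96$ for completely reducible solvable groups on spaces of order $9$, $25$ and $27$, since $49\nmid n$. Hence $\eta(Q)\le\min(1.73n,31104/n)$. Considering $n\le134$ and $n\ge134$ separately, we see that this is at most $(128n)^{s-1}/2$.

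Let $F_2/F=\bF(\bar H)$. By~\eqref{eq:F2}, all $N$ are easy if $F_2$ has a regular orbit. A subgroup of odd prime order in $\bF(\bar H)$ with commutator space of order $4^j$ lifts to $4^j$ subgroups of the same order in $F_2$. We estimate their fixed vectors by~\eqref{eq:HH}.

For $(e,q)=(16,3)$, the odd part of $|\Sp(8,2)|$ is $3^5\cdot5^2\cdot7\cdot17$, so $\bF(\bar H)$ has at most $129$ subgroups of prime order. The lifts of each one fix a proportion at most $256/3^{10}$ of $W$. The involutions of $F$ fix a proportion at most $510/3^8$. The total is less than $0.64$.

For $(e,q)=(8,5)$, a Sylow $3$-subgroup of $\Sp(6,2)$ is $C_3\wr C_3$. So $\bF(\bar H)$ has at most $22$ subgroups of order $3$, each contributing at most $16/5^4$. The primes $5$ and $7$ contribute at most $80/5^6$, and the involutions of $F$ at most $126/5^4$. The total is less than $0.78$.

Let $(e,q)=(8,3)$, so that $F=E$. Elements of order $5$ fix no nonzero vector. Suppose that $E$ has plus type, so that $\bar H\le \mathrm{O}^+(6,2)\cong S_8$. If $\bO_3(\bar H)$ had an element with $j=2$, the fixed points of $\bO_3(\bar H)$ on $\bar E$ would give an invariant $D_8$. So $\bO_3(\bar H)$ is trivial, or has order $3$ with $j=1$. The subgroups of $F_2$ of orders $2$, $3$ and $7$ then fix at most $70\cdot80+4\cdot80+64\cdot8<6560$ nonzero vectors, and $F_2$ has a regular orbit.

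Suppose finally that $E$ has minus type. Write $W=(\FF_3^2)^{\otimes3}$ and $E=Q_8\circ Q_8\circ Q_8$, in such a way that $\bO_3(\bar H)$ lies in the corresponding Sylow subgroup $C_3\wr C_3$ of $\mathrm{O}^-(6,2)$. For a basis $u_1,u_2$ of $\FF_3^2$, put $w=u_1^{\otimes3}+u_2^{\otimes3}$. An element of $\SL(2,3)\circ\SL(2,3)\circ\SL(2,3)$ that fixes $w$ permutes the two summands. If it interchanged them, it would send $w$ to $\pm(u_1^{\otimes3}-u_2^{\otimes3})$. So it is scalar, and hence trivial. Therefore $F_w=1$, and by~\eqref{eq:F2} we may assume that the image of $N_w$ meets $\bF(\bar N)$ in a group $\langle g\rangle$ of order $3$ outside the base group. Such an element has $j=2$ and commutes with no element of order $5$, so $\bF(\bar N)\le C_3\wr C_3$. If $n=3$, then $k=2$ and~\eqref{eq:free} applies. If $n\ge9$, then $\bF(\bar N)$ contains the center of $C_3\wr C_3$, which has $j=3$. So $k=3$, and $\delta(N_w)\le3\delta(Q)$ gives
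\[ \wt_N(w)\ge(128n)^{s-1}/(6\eta(Q)). \]
The base group is uniserial for $g$, so $\bF(\bar N)$ has two generators. Thus $Q$ is a completely reducible subgroup of $\GL(2,3)$, and $\eta(Q)\le8$. If $n=9$, then $Q$ normalizes the only subgroup of order $3$ with $j=3$, so $|Q|\le4$. In all cases $\wt_N(w)>3$.
\end{proof}

\section{Proof of the main theorems} \label{sec:main}

Let $G$ and $V\neq0$ be as in Theorem~\ref{thm:B}. Write $V=\bigoplus_{\omega\in\Omega}W_\omega$, where $G$ permutes the summands and the stabilizer of $W_\omega$ induces on it an irreducible primitive group $H_\omega$. Let $K$ be the kernel of the action on $\Omega$. For $\Delta\subseteq\Omega$ put $V_\Delta=\bigoplus_{\omega\in\Delta}W_\omega$. By Proposition~\ref{prop:primitive}, each $G$-orbit on $\Omega$ is ordinary or has one of the types in Table~\ref{tab:types}.

Let $\Delta$ be $G$-invariant. A \emph{base group} on $\Delta$ is a group $L$ induced on $V_\Delta$ by a normal subgroup of $G$ contained in $K$. Its layers are subnormal in the groups $H_\omega$. We call $L$ \emph{tame} if there are a $G$-invariant family of functions $\pi_\omega\colon W_\omega\to\FF_2$ and good pairs $(c_\omega(0),c_\omega(1))$ such that, for each $f\in\FF_2^\Delta$, some $v\in V_\Delta$ satisfies
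\[ \pi_\omega(v_\omega)=f_\omega\ \text{ for all }\omega\in\Delta,\qquad \wt_L(v)\ge\prod_{\omega\in\Delta}c_\omega(f_\omega). \]
By~\eqref{eq:layers}, a base group on an ordinary orbit is tame.

\begin{lemma}\label{lem:type1}
Let $L$ be a base group on a union $\Delta$ of orbits of type $1$. Then $L$ is tame in each of the following cases.
\begin{enumerate}
\item[(a)] At least $0.3|\Delta|$ of the layers of $L$ are $Q_8$.
\item[(b)] $\Delta$ is a single orbit and $L$ does not contain $Q_8^\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_\omega$ be the indicator function of the nonzero vectors. A layer is $\GL(2,3)$, $\SL(2,3)$ or a subgroup of $Q_8$. The pair of $\GL(2,3)$ is at least $(0.199,1.916)$, and subgroups of $Q_8$ have regular orbits, so these pairs are good. The pairs of $\SL(2,3)$ and $Q_8$ are at least $(0.25,1.237)$ and $(0.387,3.713)$. These become good after division by $0.743$ and $2.04$ respectively. Since $0.743^{0.7}\cdot2.04^{0.3}>1$, part (a) follows from~\eqref{eq:layers}.

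For (b) we may assume that $3$ divides $|L|$, so that $L$ induces at least $\SL(2,3)$ on each $W_\omega$. Partition $\Delta$ according to the kernel on $W_\omega$ of a Sylow $3$-subgroup of $L$. This partition is $G$-invariant. Suppose that its classes are singletons, and fix $\omega$. For each $\omega'\ne\omega$ there is a $3$-element of $L$ that is trivial on $W_{\omega'}$ but not on $W_\omega$. Take an element of $L$ that induces a noncentral element of $Q_8$ on $W_\omega$, and form successive commutators with these $3$-elements. The result is supported on $W_\omega$ and is still a noncentral element of $Q_8$. Thus $L\ge Q_8^\Delta$, contrary to hypothesis.

So the classes have size at least $2$. List their members consecutively. Only the first layer in a class can have order divisible by $3$. Suppose that this layer is $\SL(2,3)$. If the second layer is $Q_8$, we use $0.743\cdot2.04>1$. Otherwise consider the layer of $L$ on the sum of these two components. In it, the stabilizer of a nonzero vector of the first component acts faithfully on the second as $C_3$ or $C_6$. So this layer has a regular orbit, and Lemma~\ref{lem:regular} supplies good pairs for both components.
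\end{proof}

\begin{lemma}\label{lem:rich}
Let $L$ be a base group without a regular orbit on $V_\Delta$, where $\Delta$ is an orbit of size $n$ and of type $2$, $3$ or $4$. Then there is $v\in V_\Delta$ such that each $v_\omega$ has a stabilizer of least order in $H_\omega$, and $|v^L|$ has a divisor $d$ as follows. In type $2$, $d\ge4^n$ and $3\nmid d$. In type $3$, $d\ge3^n$. In type $4$, $d=7^n$, $13^n$ or $31^n$ according as $|W_\omega|=8$, $27$ or $32$.
\end{lemma}

\begin{proof}
Suppose first that $H_\omega\le\Gamma(W_\omega)$ and $|W_\omega|\ne9$. Choose $u\in V_\Delta$ with $|L_u|$ minimal and all components nonzero, and choose $\omega$ such that $L_u$ acts nontrivially on $W_\omega$. Let $B$ be the stabilizer in $L$ of the other components of $u$. By minimality, the group induced by $B$ on $W_\omega$ has no regular orbit. By Lemma~\ref{lem:semilinear}, its derived subgroup contains a group of multiplications of order $\ell$, where $\ell=3,5,3,7,13,31$ for $|W_\omega|=4,16,25,8,27,32$. On the other components $B$ induces cyclic groups, so $B'$ is supported on $W_\omega$. By transitivity $L\ge C_\ell^n$. Hence $\ell^n$ divides $|v^L|$ whenever all components of $v$ are nonzero.

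In the remaining cases $H_\omega$ has a normal subgroup $D$ generated by its reflections, namely $D_8$ on $\FF_3^2$ or $C_4\circ Q_8$ on $\FF_5^2$. The stabilizer in $H_\omega$ of a nonzero vector is a cyclic $2$-group whose involution lies in $D$, and its order does not depend on the vector. These involutions represent at least two lines of the symplectic plane $D/\bZ(D)$. Let $L_0=L\cap D^n$, and let $\bar L_0$ be its image in $(D/\bZ(D))^n$, of dimension $t$ over $\FF_2$. Averaging over $G$-translates shows that the projection of $\bar L_0$ to any subset $\Lambda\subseteq\Delta$ has dimension at least $t|\Lambda|/n$.

A choice of $v_\omega$ gives a linear functional on the plane at $\omega$, whose kernel is the line represented by the stabilizer, and the available functionals span the dual plane. By the defect form of Rado's theorem~\cite[Section 11.2]{Oxley}, the largest rank on $\bar L_0$ of a choice of one functional for each $\omega$ is the minimum over $\Lambda$ of $n-|\Lambda|$ plus the dimension of the projection to $\Lambda$. This is at least $\min(t,n)$. Choose $v$ accordingly. If $t\le n$, then $(L_0)_v=1$ and hence $L_v=1$, a contradiction. So $t>n$.

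We have $L_0'\le\langle-1\rangle^n$. If a nonzero functional on $\langle-1\rangle^n$ with support $\Lambda$ vanished on $L_0'$, the projection of $\bar L_0$ to $\Lambda$ would be totally isotropic of dimension greater than $|\Lambda|$. This is impossible, so $L_0'=\langle-1\rangle^n$. Thus $|v^{L_0}|$ is a power of $2$ and is at least $4^n$. It divides $|v^L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We must find $v$ with $\varepsilon(G_v)^s\le|G|^{s-1}$.

\step{Step 1. A partition of $\Omega$.}
Let $\Omega_0$ be a maximal $G$-invariant subset, possibly empty, on which $K$ induces a tame group. Put $K_0=\bC_K(V_{\Omega_0})$. By~\eqref{eq:layers} and maximality, $K_0$ induces a tame group on no nonempty invariant subset of $\Omega\setminus\Omega_0$. So none of the remaining orbits is ordinary. By Lemma~\ref{lem:type1}(b), on each remaining orbit $\Delta$ of type 1 the group induced by $K_0$ contains $Q_8^\Delta$.

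Go through the remaining orbits in order of increasing type, and declare them \emph{rich} or \emph{poor} as follows. Let $L_\Delta$ be the group induced on $V_\Delta$ by the centralizer in $K_0$ of the components in the earlier rich orbits. Then $\Delta$ is poor if $L_\Delta$ has a regular orbit on $V_\Delta$, and rich otherwise. For $1\le i\le4$ let $\Omega_i$ be the union of the rich orbits of type $i$, and put $n_i=|\Omega_i|$. Let $\Omega_+=\Omega_1\cup\dots\cup\Omega_4$, and let $\Omega_-$ be the union of the poor orbits. The group $M=\bC_{K_0}(V_{\Omega_+})$ is normal in $G$ and has a regular orbit on $V_{\Omega_-}$. The group $R=K_0/M$ acts faithfully on $V_{\Omega_+}$.

If $\Delta$ is rich of type 1, then $L_\Delta$ has order divisible by $3$ and is normalized by $Q_8^\Delta$, so it contains $Q_8^\Delta$. Choose $v_+\in V_{\Omega_+}$ with arbitrary nonzero components on $\Omega_1$, and by Lemma~\ref{lem:rich} for the groups $L_\Delta$ on the other rich orbits. Put $J=R_{v_+}$. Let $R_i$ and $J_i$ be the layers of $R$ and $J$ on $V_{\Omega_1}\oplus\dots\oplus V_{\Omega_4}$. Then $|R_i:J_i|$ is divisible by the product, over the orbits $\Delta\subseteq\Omega_i$, of the sizes of the chosen $L_\Delta$-orbits.

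\step{Step 2. The code and the coloring.}
For $\omega\in\Omega_+$, let $A_\omega$ be the unique normal subgroup of prime order in the stabilizer in $H_\omega$ of the component of $v_+$. Put $C=J\cap\prod A_\omega$, and write $C=C_{\mathrm{ev}}\times C_{\mathrm{odd}}$, where $C_{\mathrm{ev}}$ is a $2$-group supported on $\Omega_2\cup\Omega_3$ and $C_{\mathrm{odd}}$ has odd order and is supported on $\Omega_1\cup\Omega_4$. Let $X$ be the stabilizer of $v_+$ in $G/M$, and let $S$ be the permutation group induced by $X$ on $\Omega$. Then $C$ is an abelian normal subgroup of $X$. Identify $\FF_2^{\Omega_2\cup\Omega_3}$ with the character group of $\prod_{\Omega_2\cup\Omega_3}A_\omega$, and let $\cE$ be the annihilator of $C_{\mathrm{ev}}$. This is an $S$-invariant subspace of $\FF_2^\Omega$.

The determinants on the components in $\Omega_1$ map $J$ onto a binary code $D\le\FF_2^{\Omega_1}$. The kernel of this map is abelian and contains $C$ with index $2^z$, where $2^z$ is the order of the image of $J_2$ modulo $\prod_{\Omega_2}A_\omega$. We have
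\begin{equation}\label{eq:orders}
2^z|C_{\mathrm{ev}}|=|J_2||J_3|,\qquad |\cE|=\frac{2^{n_2+n_3+z}}{|J_2||J_3|},\qquad |C_{\mathrm{odd}}|=|J_1|_3\,|J_4|,\qquad |D|=|J_1|_2.
\end{equation}
Choose $I\subseteq\Omega_1$ such that $D$ projects isomorphically onto $\FF_2^I$.

We assign good pairs $(c_\omega(0),c_\omega(1))$ to all points of $\Omega$. On $\Omega_0$ they come from tameness. On $\Omega_-$ they come from Lemma~\ref{lem:regular} applied to $M$. On $I$ we take $(1/2,2^{s-1})$, and on $\Omega_+\setminus I$ we take $(1,1)$. By Theorem~\ref{thm:perm} there is $f\in\FF_2^\Omega$ with
\begin{equation}\label{eq:f}
\frac{|\cE|\,|S|^{s-1}}{\delta(S_{f+\cE})^s}\prod_{\omega\in\Omega}c_\omega(f_\omega)\ge1.
\end{equation}
Let $v_0\in V_{\Omega_0}$ and $v_-\in V_{\Omega_-}$ be the vectors given for this $f$ by tameness and by Lemma~\ref{lem:regular}, and put $v=v_0+v_++v_-$. Let $D_0$ consist of the words of $D$ that vanish wherever $f_\omega=1$. By the choice of $I$,
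\begin{equation}\label{eq:D}
|D|^{s-1}/|D_0|^s\ge\prod_{\omega\in I}c_\omega(f_\omega).
\end{equation}

\step{Step 3. A character of the stabilizer.}
For $\omega\in\Omega_+$ fix a nontrivial character $\lambda_\omega$ of $A_\omega$. The vector stabilizers in type 4 are abelian, so we can arrange that $X$ permutes the $\lambda_\omega$ with $\omega\in\Omega_4$. Let $\lambda$ be the character of $\prod A_\omega$ whose component is $\lambda_\omega$ if $f_\omega=1$ and is trivial if $f_\omega=0$. Let $\lambda_{\mathrm{odd}}$ be its part on $\Omega_1\cup\Omega_4$.

Let $X_1$ consist of the elements of $X$ that fix $v_0$ and preserve $f$ on $\Omega_-$. It contains $J$ and the image of $G_v$. Let $Y$ be the inertia group of $\lambda|_C$ in $X_1$, and let $Y_0$ be the stabilizer of $\lambda_{\mathrm{odd}}$ in $Y$. The elements of $Y_0$ preserve $f$ outside $\Omega_2\cup\Omega_3$, and they preserve $f$ modulo $\cE$ on $\Omega_2\cup\Omega_3$. So their images lie in $S_{f+\cE}$. An element of $J$ with determinant $-1$ at $\omega\in\Omega_1$ inverts $A_\omega$, so $|Y_0\cap J:C|\le2^z|D_0|$. Lemma~\ref{lem:delta}(c) and (a) now give
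\[ \varepsilon(G_v)\le|M_{v_-}|\,|C|\,\delta(Y/C)\le|M_{v_-}|\cdot|C|\cdot|Y:Y_0|\cdot2^z|D_0|\cdot\delta((K/K_0)_{v_0})\cdot\delta(S_{f+\cE}). \]
Also $|G|\ge|M|\,|R|\,|K/K_0|\,|S|$. By~\eqref{eq:f}, \eqref{eq:D} and the choice of $v_0$ and $v_-$, it follows that
\begin{equation}\label{eq:main}
\frac{|G|^{s-1}}{\varepsilon(G_v)^s}\ge\frac{(|R|/|D|)^{s-1}}{|\cE|\,(2^z|C|\,|Y:Y_0|)^s}.
\end{equation}

All $Y$-conjugates of $\lambda_{\mathrm{odd}}$ have the same restriction to $C_{\mathrm{odd}}$. Read the components of such a conjugate from last to first. If the layer of $C_{\mathrm{odd}}$ at $\omega$ is $A_\omega$, then the component at $\omega$ is determined by the later ones. If the layer is trivial, there are at most three possibilities in type 1, and at most two ($1$ and $\lambda_\omega$) in type 4. Let $t$ be the number of trivial layers in $\Omega_4$. Then $|C_{\mathrm{odd}}|\,|Y:Y_0|\le3^{n_1}2^t|J_4|$. By~\eqref{eq:orders}, the right side of~\eqref{eq:main} is at least
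\begin{equation}\label{eq:three}
\frac{(|R_1|/|D|)^{s-1}}{6^{n_1}}\cdot\frac{(|R_2:J_2|\,|R_3:J_3|)^{s-1}}{2^{n_2+n_3+z}}\cdot\frac{|R_4:J_4|^{s-1}}{2^{st}|J_4|}.
\end{equation}

\step{Step 4. Each factor in~\eqref{eq:three} is at least $1$.}
All layers of $R_1$ contain $Q_8$. Let $y$ be the number equal to $Q_8$. By Lemma~\ref{lem:type1}(a) and the maximality of $\Omega_0$, we have $y\le0.3n_1$. Since $8^{n_1}$ divides $|R_1:J_1|$, we have $|R_1|/|D|\ge8^{n_1}3^{n_1-y}$. So the first factor is at least $(24^{s-1}/6)^{n_1}2^{-y}$. This is at least $1$, because $24^{s-1}/6>1.237>2^{0.3}$.

A group of type 2 maps onto $S_3$, with kernel $D_{10}$ or $C_4\circ Q_8$, and this kernel meets a vector stabilizer in $A_\omega$. The image of $R_2$ in $S_3^{n_2}$ has subnormal projections, so it has no nontrivial normal $2$-subgroup. Hence the image of $J_2$, which is elementary abelian of order $2^z$, acts faithfully on the Sylow $3$-subgroup of the image of $R_2$. So $3^z$ divides $|R_2:J_2|$. With Lemma~\ref{lem:rich} this gives $|R_2:J_2|\,|R_3:J_3|\ge3^{n_2+n_3+z}$. As $3^{s-1}=2$, the second factor is at least $1$.

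In the third factor, each $\omega\in\Omega_4$ contributes $|A_\omega|$ or $2^s$ to the denominator. By Lemma~\ref{lem:rich} it contributes at least $7^{s-1}>3.4$ to the numerator if $|A_\omega|=3$, and at least $31^{s-1}>8$ if $|A_\omega|=5$. So this factor is also at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use the standard reduction of~\cite{Gluck85}. Since $\bF(G/\Phi(G))=\bF(G)/\Phi(G)$, we may assume that $\Phi(G)=1$. By Gasch\"utz's theorem~\cite[Theorem 1.12]{MW}, $G=\bF(G)\rtimes H$, where $\bF(G)$ is a faithful completely reducible $H$-module. The same is then true of $\Irr(\bF(G))$. By Theorem~\ref{thm:B} there is $\lambda\in\Irr(\bF(G))$ with $|H:H_\lambda|\,b(H_\lambda)\ge|H|^{1/s}$. The character $\lambda$ extends to its inertia group $\bF(G)\rtimes H_\lambda$. By Gallagher's theorem and the Clifford correspondence~\cite[Chapter 6]{Isaacs}, $G$ has an irreducible character of degree $|H:H_\lambda|\,b(H_\lambda)$. Hence $b(G)^s\ge|H|=|G:\bF(G)|$.
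\end{proof}

\end{document}
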